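\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\Proj}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\bfm}{\mathbf m}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\tC}{\widetilde C}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ft}{\operatorname{ft}}
\newcommand{\Sec}{\operatorname{Sec}}
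\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title[Stabilization and Finiteness in Quantum $K$-Theory]
{Stabilization and Finiteness in the Quantum $K$-Theory
of Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\Proj^N$ be cut out by equations of degrees $d_1,\dots,d_c$
with $\sum d_i^2\le N$. We compute the direct image on
$\Mbar_{g,n}\times X^n$ of the structure sheaf of the derived stack of
stable maps to $X$, in every genus and in every degree above an explicit
bound linear in $g$ and $n$. It is the exterior algebra of the dual Hodge
bundle. Hence the $K$-theoretic Gromov-Witten invariants of a smooth $X$
stabilize to $K$-theoretic Hodge integrals, and its big quantum $K$-ring,
primitive classes included, is polynomial in the Novikov variable to each
order in the deformation parameters. The direct image formula fails for
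$\sum d_i^2=N+1$ in dimension at least three.
\end{abstract}

\maketitle

\section{Introduction}

Quantum $K$-theory, due to Givental and Y.-P.~Lee \cite{Givental,Lee},
studies holomorphic Euler characteristics on spaces of stable maps. Let
$X\subset\Proj^N$ be a smooth projective variety and let $\cM_{g,n}(X,e)$
be the stack of stable maps of genus $g$ and degree $e$ with $n$ markings.
Classes $\gamma_1,\dots,\gamma_n\in K(X)$ and $\mu\in K(\Mbar_{g,n})$ define
the $K$-theoretic Gromov-Witten (GW) invariant
\[
\langle\gamma_1,\dots,\gamma_n;\mu\rangle_{g,n,e}
=\chi\Bigl(\cO^{\rm vir}\otimes\ft^*\mu\otimes
\bigotimes_{i=1}^n\ev_i^*\gamma_i\Bigr).
\]
Here $\ft$ forgets the map and stabilizes the curve. These numbers obey no
dimension constraint and need not vanish when $e$ is large. A basic problem
is to determine their behavior as $e\to\infty$, and to decide whether the
quantum product built from them is \emph{finite}, that is, polynomial in
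the Novikov variable $Q$.

Buch and Mihalcea \cite{BM} found that the genus-zero three-point
invariants of a Grassmannian are equal to
$\chi(\gamma_1)\chi(\gamma_2)\chi(\gamma_3)$ for large $e$, and that its
small quantum product is finite. Their approach was developed with Chaput
and Perrin in \cite{BCMP1,BCMP2}. Finiteness of the small product is now
known for all $G/P$, by the work of Kato \cite{Kato} and
Anderson-Chen-Tseng \cite{ACT}. These arguments use homogeneity, and with it
the smoothness of the spaces of rational curves.

Less is known for a complete intersection of multidegree $(d_1,\dots,d_c)$.
For $\sum d_i^2\le N+1$, Givental and Tonita \cite[\S10]{GT} computed the
small $J$-function. It controls the part of the small quantum $K$-ring that
comes from $\Proj^N$ (see also \cite{HK}). On the geometric side, de Jong
and Starr \cite{dJS} and DeLand \cite{DeLand} studied rational simple
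connectedness in the range $\sum d_i^2\le N$. Their results concern the
general fibres of evaluation maps in genus zero. The invariants also depend
on the special fibres, and in positive genus the moduli spaces have
components of excess dimension however large the degree is.

We solve the problem in all genera for $\sum d_i^2\le N$. Set
\[
r=N+1-\sum d_i,\qquad \delta=N+1-\sum d_i^2,\qquad
\kappa=2+\Bigl\lceil\frac{r}{2\delta}\Bigr\rceil .
\]
We regard $\cM_{g,n}(X,e)$ as a derived stack and write $\E$ for the Hodge
bundle on $\Mbar_{g,n}$.

\begin{theorem}[Theorem \ref{thm:main}, Corollary \ref{cor:invariants}]
\label{thm:intro_main}
Let $X\subset\Proj^N$ be the derived zero locus of arbitrary forms of
degrees $d_1,\dots,d_c\ge2$ with $\sum d_i^2\le N$. Suppose that $n\ge1$,
$2g-2+n>0$ and $e\ge\kappa(2g-2+n)+g$. Then
\[
R(\ft\times\ev)_*\cO_{\cM_{g,n}(X,e)}\;\cong\;
\bigoplus_{i=0}^g\Lambda^i\E^\vee[-i]\boxtimes\cO_{X^n}.
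\]
If $X$ is a smooth complete intersection, it follows that
\[
\langle\gamma_1,\dots,\gamma_n;\mu\rangle_{g,n,e}
=\chi\bigl(\Mbar_{g,n},\,\mu\otimes\lambda_{-1}\E^\vee\bigr)
\prod_{i=1}^n\chi(X,\gamma_i)
\]
for all topological $K$-classes $\gamma_i$, algebraic or not.
\end{theorem}

Thus every derived fibre of $\ft\times\ev$ has the coherent cohomology of a
$g$-dimensional abelian variety. This may be compared with Segal's
stability theorem \cite{Segal} for the topology of spaces of holomorphic
maps. In genus zero it has the following consequence.

\begin{theorem}[Theorem \ref{thm:finite}]
\label{thm:intro_finite}
Let $X\subset\Proj^N$ be a smooth complete intersection with
$\sum d_i^2\le N$. In the big quantum product on the whole of $K(X)$, the
coefficient of a monomial of degree $k$ in the deformation parameters is a
polynomial in $Q$ of degree at most $\kappa(k+1)$. In particular the small
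quantum $K$-ring is finite.
\end{theorem}

The hypothesis of Theorem \ref{thm:intro_main} is the Tsen-Lang bound for
function fields of surfaces. It cannot be weakened to $\sum d_i^2\le N+1$
(Proposition \ref{prop:sharp}). We prove nothing for $\sum d_i^2>N+1$, and
we do not claim that the bound on $e$ is optimal.

The proof has two parts. In \S\ref{sec:contraction} we contract rational
tails, and then rational components carrying a marking, without changing
coherent cohomology. The intermediate spaces for tails are those of
Musta\c t\u a-Musta\c t\u a \cite{MM} and Toda \cite{Toda}, and their
description by weighted blow-ups goes back to \cite{MM}. On the level of
$K$-classes, the removal of tails is a case of the wall-crossing formula of
Zhang and Zhou \cite{ZZ}; we need it on the level of sheaves and prove it
directly. At a marking the equations of $X$ must first be replaced by their
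polars. Over a smooth curve one then arrives at a Fano zero locus in a
projective bundle over the Jacobian.

In \S\ref{sec:stabilization} we pass to nodal curves. We use the
inclusion-exclusion complex that underlies the $K$-theoretic WDVV equation
\cite{Givental,Lee} (see \cite{MR} for its derived form), and show that for
our targets it collapses to two terms.

\section{Stable Maps and Quasimaps}

\subsection{Notation}
We work over $\C$. The following symbols are fixed throughout.
\begin{center}
\begin{tabular}{ll}
$V$ & the space $\C^{N+1}$, with $N\ge1$;\\
$F=(F_1,\dots,F_c)$ & forms on $V$ of degrees $d_i\ge2$, with $c\ge0$;\\
$X$ & the derived zero locus of $F$ in $\Proj^N$;\\
$r,\ \delta$ & the integers $N+1-\sum d_i$ and $N+1-\sum d_i^2$;\\
$\kappa$ & the integer $2+\lceil r/(2\delta)\rceil$, defined when $\delta\ge1$;\\
$\Lambda_C$ & the exterior algebra on $H^0(C,\omega_C)^\vee$, generated in degree one;\\
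$a_+$ & the number $\max(a,0)$.
\end{tabular}
\end{center}
A \emph{tail} (resp.~\emph{bridge}) of a pointed prestable curve is a
smooth rational irreducible component with exactly one (resp.~two) special
points. Note that $\delta\ge1$ implies $\delta+r>2$.

\subsection{Acyclic morphisms}
From now on, fibre products and zero loci are derived, and so are direct
images along morphisms of moduli stacks. We use base change and the
projection formula freely for proper morphisms of Deligne-Mumford type. The
direct image of $\cO$ under such a morphism is bounded above and has
coherent cohomology. By Nakayama's lemma, a map between complexes of this
kind is an isomorphism as soon as it is one at every $\C$-point.

We call a proper morphism $f$ \emph{acyclic} if $\cO\to f_*\cO$ is an
isomorphism. This property is stable under composition and base change, and
it can be tested on fibres.

\begin{lemma}
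\label{lem:koszul}
Let $w_1,\dots,w_a$ be positive integers with sum $W$.
\begin{enumerate}
\item Let $P\to B$ be either the weighted projective stack
$\Proj(w_1,\dots,w_a)$ over a point, or the bundle of lines in a vector
bundle of rank $W$. Let $\mathcal V$ be a vector bundle on $P$ with a
filtration whose quotients are $\cO(v_j)\otimes\mathcal V_j$, where $v_j>0$
and $\mathcal V_j$ is pulled back from $B$. If
$\sum v_j\operatorname{rk}\mathcal V_j<W$, then the zero locus of any
section of $\mathcal V$ is acyclic over $B$.
\item Let $\beta\colon\widetilde\A\to\A^a$ be the stack-theoretic blow-up
of the origin with weights $w_i$, and let $D$ be its exceptional divisor.
Then $\cO\to\beta_*\cO(kD)$ is an isomorphism for $0\le k<W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apart from $\cO_P$, the terms of the Koszul complex are filtered by
twists of pull-backs by $\cO(-k)$ with $0<k<W$. These have zero direct
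image.

(2) We have $\widetilde\A=[((\A^a\setminus0)\times\A^1)/\C^\times]$, with
coordinates $y_i'$ of weight $w_i$ and $u$ of weight $-1$. The map $\beta$
is $y_i=u^{w_i}y_i'$. The part of weight $-k$ of $\C[y',u]$ is $u^k\C[y]$.
The local cohomology of $\C[y',u]$ along $\{y'=0\}$ has weights at most
$-W$, so it does not contribute.
\end{proof}

\subsection{The moduli stacks}
\label{subsec:moduli}
Assume $n\ge1$ and $2g-2+n\ge0$. Let $\fP$ be the smooth Artin stack of
prestable curves $(C,x_1,\dots,x_n)$ of genus $g$ with a line bundle $L$ of
degree $e$, and let $\pi\colon\cC\to\fP$ be the universal curve. For a
coherent sheaf $\mathcal F$ on $\cC$ that is flat over the base,
$\Sec(\mathcal F)$ denotes the derived stack of its sections. It is the
linear stack of the perfect complex $R\pi_*\mathcal F$.

For $m\ge1$, let $\fP^{m}\subset\fP$ be the open substack where $L$ has
non-negative degree on every component, positive degree on every bridge,
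and degree at least $m$ on every tail. Over it, let
$A^{m}\subset\Sec(L\otimes V)$ be the open substack where the section $s$
has finitely many zeros, each of order less than $m$ and none at a special
point. We define $Y^{m}\subset A^{m}$ as the zero locus of
\[
F(s)\in\Sec\Bigl(\bigoplus_iL^{d_i}\Bigr).
\]
These are proper derived Deligne-Mumford stacks \cite{MOP,Toda,CKM}, with
evaluation maps to $X^n$. The two extremes are the stacks of stable maps
and of stable quasimaps:
\[
Y^{1}=\cM_{g,n}(X,e),\qquad Y^{e+1}=\cQ_{g,n}(X,e).
\]
When $X$ is smooth, $Y^1$ is the usual derived enhancement of the stack of
stable maps \cite{STV}, and the $K$-class of its structure sheaf is Lee's
$\cO^{\rm vir}$ (see \cite{MR}).

\subsection{The torsor of connections}
\label{subsec:connections}
Suppose that $2g-2+n>0$, and choose $\rho\in\C^n$ with $\sum\rho_i=-e$.
Consider relative connections $L\to L\otimes\omega_\pi(\sum x_i)$ with
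residue $\rho_i$ at $x_i$. The obstruction to their existence locally on
$\fP$ is a section of $R^1\pi_*\omega_\pi=\cO$. On the dense locus of
smooth curves it equals $e+\sum\rho_i=0$, so it vanishes. The connections
therefore form a torsor $\cT$ under $\pi_*\omega_\pi=\ft^*\E$. We denote
its class by
\[
\alpha\in H^1(\fP,\ft^*\E).
\]
It gives a map $\E^\vee[-1]\boxtimes\cO\to(\ft\times\ev)_*\cO$, and hence,
by multiplication, a map
\begin{equation}
\label{eq:theta}
\theta\colon\bigoplus_{i=0}^g\Lambda^i\E^\vee[-i]\boxtimes\cO_{X^n}
\longrightarrow(\ft\times\ev)_*\cO_{\cM_{g,n}(X,e)} .
\end{equation}
Likewise we get $\theta\colon\Lambda_C\to H^*(Y,\cO)$ for every $Y\to\fP$
lying over a fixed stable curve $C$.

Over a fixed $C$ the class $\alpha$ is independent of $\rho$. Indeed, two
choices differ by a torsor of logarithmic forms with prescribed residues,
and this torsor is pulled back from $\Mbar_{g,n}$. The class is also
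unchanged when a chain of bridges is attached at a marking, because a
connection extends uniquely over such a chain.

\section{Contraction of Rational Components}
\label{sec:contraction}

\subsection{Polar equations at the markings}
Fix nonzero vectors $p_1,\dots,p_n\in V$ with $F(p_i)=0$, and write $p$ for
the corresponding point of $X^n$. We introduce models of the fibre of
$\ev\colon\cQ_{g,n}(X,e)\to X^n$ over $p$ in which $s$ may vanish at the
markings.

Let $\bfm=(m_1,\dots,m_n)$ be a tuple of positive integers. Let $\fP^\bfm$
be the smooth stack of points $(C,x,L)$ of $\fP^{e+1}$ together with
vectors $\sigma_i\in L|_{x_i}$, subject to the condition that a bridge
containing $x_i$ has degree at least $m_i$. Let $A^\bfm_p$ be the derived
stack over $\fP^\bfm$ of sections $s$ of $L\otimes V$ such that
\begin{itemize}
\item[(i)] $s(x_i)=\sigma_ip_i$ for all $i$;
\item[(ii)] $s$ has finitely many zeros, none of them at a node;
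\item[(iii)] the order of vanishing of $s$ at $x_i$ is less than $m_i$.
\end{itemize}

Near $x_i$, choose a trivialization of $L$ and a relative coordinate $z$
vanishing on $x_i$. Let $\cI_d\subset\cO_\cC$ be the ideal that equals
$z\,(z,\sigma_i)^{d-1}$ near $x_i$ for each $i$, and is trivial elsewhere.
Locally it is an extension of the free module with basis
$z^j\sigma_i^{d-j}$, $0<j<d$, by $(z^d)$. So it is flat over the base.

If $f$ is a form of degree $d$ with $f(p_i)=0$, then
\[
f(\sigma_ip_i+zv)=\sum_{j=1}^{d}z^j\sigma_i^{d-j}f^{(j)}(p_i;v),
\]
where the polar $f^{(j)}$ has degree $j$ in $v$. This identity makes $F(s)$
a point of $\Sec(\bigoplus_iL^{d_i}\otimes\cI_{d_i})$. Let
$Y^\bfm_p\subset A^\bfm_p$ be its zero locus.

For $\bfm=(1,\dots,1)$ every $\sigma_i$ is invertible and
$\cI_d=\cO(-\sum x_i)$. Therefore
\[
Y_p^{(1,\dots,1)}=\cQ_{g,n}(X,e)\times_{X^n}\{p\}.
\]

\subsection{The contraction morphisms}
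We treat two situations together.
\begin{itemize}
\item[(T)] $Y^+=Y^m$ and $Y^-=Y^{m+1}$. We contract the tails of degree
$m$.
\item[(M)] $Y^+=Y_p^{\bfm}$ with $m_i=m$, and $Y^-$ is obtained by raising
$m_i$ to $m+1$. We contract the bridge containing $x_i$ when it has degree
$m$. If $(g,n)=(0,2)$, we assume that $i=1$, $m<e$ and $m_2=1$.
\end{itemize}
We write $\fP^\pm$ and $A^\pm$ for the corresponding base and ambient
stacks.

A component to be contracted cannot break up within $\fP^+$. Such
components therefore sweep out a Cartier divisor $E$ in the universal curve
$\cC'$ over $\fP^+$. Let $\psi\colon\cC'\to\cC$ be the contraction of $E$.
If $L'$ is the universal bundle on $\cC'$, then $L'(mE)=\psi^*L$ for a line
bundle $L$ on $\cC$. The inclusion $L'\to\psi^*L$ transports $s$ and the
$\sigma_i$, and so defines $\fP^+\to\fP^-$ and $A^+\to A^-$. A contracted
component becomes a zero of $s$ of order exactly $m$.

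Let $\cN^-$ be the sheaf on $\cC$ in which $F(s)$ takes its values. Let
$\cN^+$ be the direct image under $\psi$ of the corresponding sheaf on
$\cC'$; there is no higher direct image. We have $\cN^+\subset\cN^-$, as
the bases in Step 3 below show, and this inclusion is compatible with $F$.
On an affine open subset of $\cC$, all the maps involved are polynomial
laws between flat modules over the smooth base, or between torsors under
such modules. These laws and the identities between them survive derived
base change. We thus obtain a morphism $Y^+\to Y^-$.

\begin{proposition}
\label{prop:contraction}
Suppose that $\delta\ge0$ and $\delta+r>2$. Then $Y^+\to Y^-$ is acyclic in
both cases. In case {\rm(T)} it commutes with $\ev$. If $2g-2+n>0$, it
commutes with $\ft$ and pulls $\alpha$ back to $\alpha$.
\end{proposition}

\begin{proof}
Compatibility with $\ev$ and $\ft$ is clear. The relative logarithmic
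derivative of a local equation of $E$ is a section of the relative
dualizing sheaf. Hence $\cO(E)$ has a canonical relative connection, with
no residues at the markings. Tensoring with it identifies the torsors of
connections on $L'$ and on $\psi^*L$, which proves the claim about
$\alpha$.

Acyclicity is local near a point $y$ of $A^-$. We call a point $b$ of the
curve $C_y$ \emph{critical} if the section vanishes there to order $m$ and,
in case (M), $b=x_i$. We shrink neighborhoods of $y$ in the \'etale
topology whenever necessary.

\medskip
\emph{Step 1: smooth charts.} Take a smooth chart of $\fP^-$ and a relative
divisor $H$ on its curve that avoids the special points and the zeros of
the section at $y$. We choose $H$ so positive that
\[
H^1\Bigl(C_y,L\bigl(H-\textstyle\sum x_i-(m+1)\sum b\bigr)\Bigr)=0 .
\]
Allowing $s$ to have poles on $H$ gives an affine bundle over the chart.
Let $U$ be a neighborhood of $y$ in it. The zero locus $S\subset U$ of the
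polar part of $s$ is a chart of $A^-$.

Define $U^+\to U$ in the same way as $A^+\to A^-$, with two changes: poles
on $H$ are allowed, and we contract components and impose conditions on
zeros only near the critical points. By the choice of $H$, the stack $U^+$
is smooth over $\fP^+$. In particular it is smooth, and the locus where
nothing is contracted is dense in it. The polar part is not affected by the
contraction, so
\[
S^+:=A^+\times_{A^-}S=U^+\times_US .
\]

\medskip
\emph{Step 2: $U^+$ is a weighted blow-up.} Suppose first that there is
exactly one critical point $b$. Trivialize $L$ near $b$, choose a relative
coordinate $z$, and expand $s=\sum_ks_kz^k$. Then $s_m\ne0$.

In case (T), choose a linear form $\ell$ on $V$ with $\ell(s_m)\ne0$. By
the implicit function theorem, there is a unique translation of $z$ after
which $\ell(s_{m-1})=0$ on $U$. Let $\tau\colon U\to\A^a$ be given by the
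remaining components of $s_0,\dots,s_{m-1}$. In case (M), take $z$ to
vanish on $x_i$, so that $s_0=\sigma p_i$ with $\sigma=\sigma_i$, and let
$\tau=(\sigma,s_1,\dots,s_{m-1})$.

In both cases $\tau$ is smooth, by the choice of $H$, and $\tau^{-1}(0)$ is
the locus where the critical point persists. Give $s_k$ the weight $m-k$
and $\sigma$ the weight $m$. The sum of the weights is
\begin{equation}
\label{eq:W}
W=(N+1)\frac{m(m+1)}2-1\quad\text{in case (T)},\qquad
W=m+(N+1)\frac{m(m-1)}2\quad\text{in case (M)}.
\end{equation}

Put $\widetilde U=U\times_{\A^a}\widetilde\A$, so that $s_k=u^{m-k}s_k'$
for $k<m$. Blow up the curve over $\widetilde U$ along the ideal $(z,u)$,
and twist $L$ by $-m$ times the exceptional divisor. Since $s\in(z,u)^m$,
it defines a section $s'$ of the twisted bundle. On the new component, with
coordinate $z'=z/u$, we have
\[
s'=s_0'+s_1'z'+\dots+s_{m-1}'z'^{\,m-1}+s_mz'^{\,m}.
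\]
The condition $(s_0',\dots,s_{m-1}')\ne0$ says exactly that $s'$ has no
zero of order $m$ in case (T), and that it has order less than $m$ at the
marking in case (M). So we get a morphism $\widetilde U\to U^+$ over $U$.

This morphism is an isomorphism where $\tau\ne0$. Over a point with
$\tau=0$, the points of $U^+$ are the polynomials $s'$ with leading
coefficient $s_m$ that satisfy the same condition on zeros, modulo
automorphisms of the new component. These automorphisms are the affine
transformations of $z'$ in case (T) and the dilations in case (M). In case
(T), the normalization $\ell(s'_{m-1})=0$ uses up the translations. Hence
$\widetilde U\to U^+$ is bijective on geometric points and on their
automorphism groups. It is separated and birational, and its target is
smooth. By Zariski's main theorem it is an isomorphism.

\medskip
\emph{Step 3: the equations.} Consider a summand of $\cN^\pm$ belonging to
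an equation of degree $d$. Near $b$, both summands contain $z^{dm}L^d$.
Modulo this subsheaf they have the following bases over the base ring:
\begin{center}
\begin{tabular}{llll}
 & range of $j$ & basis for $\cN^-$ & basis for $\cN^+$\\[2pt]
(T) & $0\le j<dm$ & $z^j$ & $u^{dm-j}z^j$\\[2pt]
(M) & $0<j<dm$ & $z^j\sigma^{(d-j)_+}$ & $u^{dm-j}z^j\sigma'^{\,(d-j)_+}$
\end{tabular}
\end{center}
Here $\sigma=u^m\sigma'$. The $j$-th basis vector for $\cN^+$ is $u^{v_j}$
times the one for $\cN^-$. In case (T) we have $v_j=dm-j$. In case (M) we
have $v_j=j(m-1)$ for $j\le d$ and $v_j=dm-j$ for $j\ge d$. The sum of the
$v_j$ is $dm(dm+1)/2$ in the first case and $d^2m(m-1)/2$ in the second.

Let $v$ be the total of the $v_j$ over all the equations $F_i$. By
\eqref{eq:W},
\begin{equation}
\label{eq:discrepancy}
W-v=\frac{\delta m^2+rm}2-1\quad\text{in case (T)},\qquad
W-v=m+\delta\,\frac{m(m-1)}2\quad\text{in case (M)}.
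\end{equation}
Both numbers are positive.

Let $\cN^0\subset\cN^+\subset\cN^-$ be the common subsheaf just described;
it is defined over $U$. Let $Z^-\subset S$ and $Z^+\subset S^+$ be the zero
loci of the images of $F(s)$ in $\cN^-/\cN^0$ and $\cN^+/\cN^0$. Thus $Z^+$
is cut out by a section of $\bigoplus_j\cO(-v_jD)$ whose image in
$\bigoplus_j\cO$ is the pull-back of the section cutting out $Z^-$. The
induced map of Koszul complexes is termwise a sum of inclusions
$\cO\to\cO(kD)$ with $0\le k\le v<W$. By Lemma \ref{lem:koszul}(2) and base
change, $Z^+\to Z^-$ is acyclic.

Over our charts, $Y^-$ is the zero locus in $Z^-$ of the induced section of
$\Sec(\cN^0)$, and $Y^+$ is the zero locus in $Z^+$ of its pull-back. So
$Y^+\to Y^-$ is a base change of $Z^+\to Z^-$ and is acyclic.

If there are several critical points, the same construction shows that
$U^+$ is the fibre product of one weighted blow-up for each of them. The
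Koszul terms are then $\cO(\sum_bk_bD_b)$ with $0\le k_b<W$, and the
conclusion is unchanged. If there are none, $Y^+\to Y^-$ is an isomorphism
near $y$.
\end{proof}

\begin{remark}
The inequality $W>v$ in case (T) is the one that Givental and Tonita
\cite[\S10]{GT} use to identify their $q$-hypergeometric series with the
small $J$-function. Here it expresses the positivity of a log discrepancy.
\end{remark}

\section{Stabilization}
\label{sec:stabilization}

In this section we prove the following result.

\begin{theorem}
\label{thm:main}
Suppose that $\delta\ge1$, $n\ge1$ and $2g-2+n>0$. Then the map $\theta$ of
\eqref{eq:theta} is an isomorphism for $e\ge\kappa(2g-2+n)+g$.
\end{theorem}

\begin{corollary}
\label{cor:invariants}
Under the same assumptions, every fibre of
$\cM_{g,n}(X,e)\to\Mbar_{g,n}\times X^n$ is nonempty and connected. If $X$
is a smooth complete intersection, then
\[
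\langle\gamma_1,\dots,\gamma_n;\mu\rangle_{g,n,e}
=\chi\bigl(\Mbar_{g,n},\,\mu\otimes\lambda_{-1}\E^\vee\bigr)
\prod_{i=1}^n\chi(X,\gamma_i).
\]
\end{corollary}

\begin{proof}
Every derived fibre has $H^0(\cO)=\C$. The invariant is the pairing of
$\mu\boxtimes\gamma_1\boxtimes\dots\boxtimes\gamma_n$ with the class of
$(\ft\times\ev)_*\cO$, and this class is $\lambda_{-1}\E^\vee\boxtimes1$.
\end{proof}

For a stable pointed curve $C$, let $\cQ_e(C)$ be the fibre of
$\cQ_{g,n}(X,e)$ over $C$, and let $\cQ_e(C,p)$ be the fibre of $\cQ_e(C)$
over $p\in X^n$. We compute the cohomology of these fibres by induction on
the number of nodes of $C$.

\subsection{Chains of rational curves}
For $e\ge1$ put $R_e=\cQ_{0,2}(X,e)$, and write
\[
R_{e_1,\dots,e_k}=R_{e_1}\times_X\dots\times_XR_{e_k}.
\]
Evaluation at the two ends maps this stack to $X\times X$.

\begin{lemma}
\label{lem:chains}
Suppose that $\delta\ge1$. Then $X$ is acyclic over a point, and each of
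the two projections $R_{e_1,\dots,e_k}\to X$ is acyclic. If
$e_1+\dots+e_k\ge2$, then $R_{e_1,\dots,e_k}\to X\times X$ is acyclic.
\end{lemma}

\begin{proof}
Since $\sum d_i\le N$, the claim about $X$ is Lemma \ref{lem:koszul}(1).

Let $e\ge2$. By Proposition \ref{prop:contraction}, the fibre of $R_e$ over
$(p_1,p_2)$ has the same cohomology as $Y_p^{(e,1)}$. On this stack the
curve is irreducible and
\[
s=\sigma p_1+s_1z+\dots+s_{e-1}z^{e-1}+p_2z^e,\qquad
(\sigma,s_1,\dots,s_{e-1})\ne0,
\]
up to rescaling $z$. The ambient stack is therefore weighted projective.
Its weights, and the degrees $v_j$ of the equations, are those of case (M)
with $m=e$. All $v_j$ are positive because $e\ge2$, and $v<W$ by
\eqref{eq:discrepancy}. By Lemma \ref{lem:koszul}(1), $R_e\to X\times X$ is
acyclic. Hence so are both projections $R_e\to X$.

For $e=1$ we have $s=p_1+p_2z$. Thus $R_1\subset X\times X$ is cut out by
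polars of bidegrees $(d_i-j,j)$ with $0<j<d_i$. A fibre of either
projection $R_1\to X$ is the zero locus in $\Proj^N$ of forms whose degrees
add up to $\sum d_i(d_i+1)/2\le N$. A fibre of $R_{1,1}\to X\times X$ is
the zero locus in $\Proj^N$ of forms whose degrees add up to
\[
\sum_i\bigl(d_i+2(1+\dots+(d_i-1))\bigr)=\sum_id_i^2\le N .
\]
Lemma \ref{lem:koszul}(1) applies to both.

The projections of an arbitrary chain are compositions of base changes of
acyclic morphisms, so they are acyclic. The direct image on $X\times X$ of
the structure sheaf of a chain is the convolution of the direct images for
its pieces. By what we have just shown, convolution with any of these
kernels preserves $\cO_{X\times X}$. A chain of total degree at least two
contains either a factor $R_e$ with $e\ge2$ or a factor $R_{1,1}$, and the
kernel of this factor is $\cO_{X\times X}$. The last claim follows.
\end{proof}

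\subsection{Smooth curves}

\begin{proposition}
\label{prop:smooth}
Suppose that $\delta\ge1$, and let $C$ be a smooth stable curve of genus
$g$ with $n\ge1$ markings. If $e\ge n+(2g-1)_+$ and
\begin{equation}
\label{eq:index}
\iota:=\delta\Bigl(e-\frac n2\Bigr)+n-\frac r2\,(2g-2+n)>0,
\end{equation}
then $\theta\colon\Lambda_C\to H^*(\cQ_e(C,p),\cO)$ is an isomorphism for
every $p$. Both conditions hold when $e\ge\kappa(2g-2+n)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:contraction} we may replace $\cQ_e(C,p)$ by the
fibre over $C$ of $Y_p^{(e+1,\dots,e+1)}$. No bridges remain, so the source
curve is $C$ itself. The ambient stack parametrizes a line bundle $L$ and a
nonzero section $s$ of $L\otimes V$ with $s(x_i)\in L|_{x_i}\otimes p_i$.
Since $H^1(L(-\sum x_i))=0$, it is the bundle of lines in a vector bundle
on $\Pic^e(C)$ of rank
\[
W=(N+1)(e-n+1-g)+n .
\]
The universal line bundle is a Poincar\'e bundle twisted by $\cO(1)$.

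For an equation of degree $d$, the bundle $\pi_*(L^d\otimes\cI_d)$ contains
$\pi_*L^d(-d\sum x_i)$. The latter is $\cO(d)$ times a pull-back of rank
$d(e-n)+1-g$, and the corresponding $R^1\pi_*$ vanishes. The quotient is
filtered by line bundles, one for each generator $z^j\sigma_i^{d-j}$ with
$0<j<d$. Up to a pull-back, this line bundle is $\cO(j)$. The total degree
of the equations is therefore
\[
v=\sum_i\Bigl(d_i\bigl(d_i(e-n)+1-g\bigr)+n\,\frac{d_i(d_i-1)}2\Bigr).
\]
Using $\sum d_i(d_i-1)=r-\delta$, we find $W-v=\iota$. By Lemma
\ref{lem:koszul}(1), the zero locus is acyclic over $\Pic^e(C)$.

Identify $\Pic^e(C)$ with the Jacobian by $L\mapsto L(-ex_1)$, and take
$\rho=(-e,0,\dots,0)$. Then $\cT$ is the moduli space of line bundles with
connection, which is the universal vector extension of the Jacobian
\cite{MazurMessing}. Its class gives an isomorphism
$H^0(\omega_C)^\vee\to H^1(\Pic^e(C),\cO)$. As $H^*(\Pic^e(C),\cO)$ is the
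exterior algebra on $H^1$, the map $\theta$ is an isomorphism.

Finally, put $h=2g-2+n\ge1$. We have $n+(2g-1)_+\le h+2\le3h\le\kappa h$.
If $e\ge\kappa h$, then $e-n/2\ge(\kappa-3/2)h>rh/(2\delta)$, which gives
\eqref{eq:index}.
\end{proof}

\subsection{Nodal curves}
Let $\nu$ be a node of a stable curve $C$, and order its two branches. Let
$\tC$ be the normalization of $C$ at $\nu$, with the two preimages of $\nu$
as additional markings. We write $\cQ_e(\tC,p)$ for the stack of quasimaps
of total degree $e$ over $\tC$, in which the old markings go to $p$ and the
two new markings are free. Evaluation at the new markings maps it to
$X\times X$. Put
\[
Y=\cQ_e(C,p),\qquad
Y_0=\cQ_e(\tC,p)\times_{X\times X}X,\qquad
Y_1=\cQ_{e-1}(\tC,p)\times_{X\times X}R_1 .
\]
Gluing gives a map $Y_0\to Y$. It also gives two maps $Y_1\to Y_0$,
according to the branch to which the piece of degree one is assigned.

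\begin{lemma}
\label{lem:two_term}
Suppose that $\delta\ge1$. There is an exact triangle of
$R\Gamma(Y,\cO)$-modules
\[
R\Gamma(Y,\cO)\longrightarrow R\Gamma(Y_0,\cO)\longrightarrow
R\Gamma(Y_1,\cO)\xrightarrow{\ \partial\ }R\Gamma(Y,\cO)[1],
\]
in which the middle arrow is the difference of the two pull-backs.
\end{lemma}

\begin{proof}
Let $\fM_C$ be the stack of pointed prestable curves without tails whose
stabilization is identified with $C$. Stabilization is flat
\cite{Behrend}, so this fibre is an ordinary stack. On such a curve, the
nodes lying over $\nu$ are linearly ordered. If $t_0,\dots,t_l$ are their
smoothing parameters, then $\fM_C$ is smooth-locally the product of
$\{t_0\cdots t_l=0\}$ with another scheme.

Let $\fM_{(k)}\to\fM_C$ be the finite unramified morphism that parametrizes
a choice of $k+1$ of these nodes. By the local description, the alternating
sums of restrictions form an exact sequence
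\begin{equation}
\label{eq:resolution}
0\to\cO_{\fM_C}\to\cO_{\fM_{(0)}}\to\cO_{\fM_{(1)}}\to\cO_{\fM_{(2)}}
\to\cdots .
\end{equation}
Pull it back along the smooth morphism $\fP_C\to\fM_C$, where $\fP_C$ is
the fibre of $\fP^{e+1}$ over $C$. The result is a finite resolution,
because bridges have positive degree.

The $k$-th term splits according to the degrees $e_1,\dots,e_k\ge1$ of the
pieces between consecutive chosen nodes. Put $b=e_1+\dots+e_k$. Giving a
line bundle with sections on a nodal curve is the same as giving such data
on the pieces, together with identifications at the nodes. So the pull-back
to $Y$ of the summand indexed by $(e_1,\dots,e_k)$ is the direct image of
the structure sheaf of
\begin{equation}
\label{eq:stratum}
\cQ_{e-b}(\tC,p)\times_{X\times X}R_{e_1,\dots,e_k}.
\end{equation}
For $b=0$ we read this as $Y_0$, and for $b=1$ it is $Y_1$.

The differential adds one chosen node. It preserves $b$ if the new node
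lies between two chosen ones, and it increases $b$ otherwise. The
resolution is therefore filtered by $b$.

Let $b\ge2$. By Lemma \ref{lem:chains}, pull-back identifies the cohomology
of each stack \eqref{eq:stratum} with $H^*(\cQ_{e-b}(\tC,p),\cO)$. The
sequences $(e_1,\dots,e_k)$ with sum $b$ correspond to the subsets of
$\{1,\dots,b-1\}$. So the spectral sequence for the $b$-th graded piece
starts with the tensor product of this vector space and the augmented
cochain complex of a nonempty simplex. That complex is exact. Only the
pieces $b=0$ and $b=1$ remain, and they give the triangle.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
For a stable curve $C$ with $n\ge1$ markings, put
\[
e(C)=\kappa(2g-2+n)+b_1(C),
\]
where $b_1(C)\le g$ is the first Betti number of the dual graph. By
Proposition \ref{prop:contraction} in case (T) and Nakayama's lemma, it is
enough to prove the following statement:
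\begin{itemize}
\item[$(*)$] $\theta\colon\Lambda_C\to H^*(\cQ_e(C,p),\cO)$ is an
isomorphism for all $e\ge e(C)$ and all $p$.
\end{itemize}
Nakayama's lemma also gives a relative form of $(*)$. If $k$ of the
markings are left free, then the direct image of $\cO$ on $X^k$ is
$\Lambda_C\otimes\cO_{X^k}$.

We use induction on the number of nodes. The smooth case is Proposition
\ref{prop:smooth}. Otherwise choose a node $\nu$ and apply Lemma
\ref{lem:two_term}. We abbreviate $H^*(-,\cO)$ to $H(-)$.

\medskip
\emph{Case 1: $\nu$ is non-separating.} The residue at $\nu$ along the
first branch is a nonzero element $\res\in H^0(\omega_C)^\vee$. Its kernel
is $H^0(\omega_{\tC})$, and $\Lambda_{\tC}=\Lambda_C/(\res)$.

Once a node over $\nu$ has been chosen, the connections with zero residue
at that node form the torsor $\cT$ for $\tC$. Hence on $Y_0$ and $Y_1$ the
map $\theta$ for $C$ factors through the map $\theta$ for $\tC$. We have
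$e-1\ge e(\tC)$, and both $X$ and $R_1$ are acyclic over a point. By the
relative form of $(*)$,
\[
H(Y_0)\cong\Lambda_{\tC}\cong H(Y_1).
\]
In particular the composition $\Lambda_C\to H(Y)\to H(Y_0)$ is surjective.
The triangle therefore gives an exact sequence of $\Lambda_C$-modules
\[
0\to\Lambda_{\tC}[-1]\xrightarrow{\ \partial\ }H(Y)\to\Lambda_{\tC}\to0 .
\]

It remains to show that $\theta(\res)=\pm\partial(1)$. This is the class of
the $\cO$-torsor $\cT/H^0(\omega_{\tC})$ on $\fP_C$. Over $\fM_{(0)}$, this
torsor is trivialized by the residue of the connection at the chosen node.
Over $\fM_{(1)}$ there are two such trivializations. By the residue
theorem, they differ by $\pm e_1$, where $e_1$ is the degree of $L$ between
the two nodes. So in the pull-back of the resolution \eqref{eq:resolution}
the class is represented by the locally constant function $\pm e_1$. On
$Y_1$ this function equals $\pm1$.

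Thus $\theta$ maps the ideal $(\res)\cong\Lambda_{\tC}[-1]$ isomorphically
onto the image of $\partial$, and $(*)$ follows from the five lemma.

\medskip
\emph{Case 2: $\nu$ is separating.} Write $\tC=C_1\sqcup C_2$. Then
$e(C)=e(C_1)+e(C_2)$ and $\Lambda_C=\Lambda_{C_1}\otimes\Lambda_{C_2}$.
Suppressing $p$ from the notation, the stacks $Y_0$ and $Y_1$ are the
disjoint unions of
\begin{align*}
Y_{0,a}&=\cQ_a(C_1)\times_X\cQ_{e-a}(C_2), && 0\le a\le e,\\
Y_{1,a}&=\cQ_a(C_1)\times_XR_1\times_X\cQ_{e-1-a}(C_2), && 0\le a<e.
\end{align*}
The middle arrow of the triangle is assembled from the pull-backs
\[
H(Y_{0,a})\xrightarrow{\ f_a\ }H(Y_{1,a})\xleftarrow{\ h_a\ }H(Y_{0,a+1}).
\]

Put $a_0=e(C_1)$. If $a<a_0$, then $e-1-a\ge e(C_2)$. By the relative form
of $(*)$ for $C_2$ and the acyclicity of $R_1\to X$, both the source and
the target of $f_a$ are identified with
$H(\cQ_a(C_1))\otimes\Lambda_{C_2}$. The map $f_a$ respects these
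identifications, because attaching a bridge does not change $\alpha$
(\S\ref{subsec:connections}). So $f_a$ is an isomorphism for $a<a_0$. By
symmetry, $h_a$ is an isomorphism for $a\ge a_0$.

It follows that the map
$\bigoplus_{a\ne a_0}H(Y_{0,a})\to\bigoplus_aH(Y_{1,a})$ is triangular with
invertible diagonal entries. Hence the restriction $H(Y)\to H(Y_{0,a_0})$
is an isomorphism. On $Y_{0,a_0}$ the torsor of connections is the product
of those for $C_1$ and $C_2$. Since $e-a_0\ge e(C_2)$, the inductive
hypothesis applies to both sides, and $\theta$ identifies $H(Y_{0,a_0})$
with $\Lambda_{C_1}\otimes\Lambda_{C_2}\otimes H(X)=\Lambda_C$. This proves
$(*)$ and the theorem.
\end{proof}

\section{Finiteness of the Quantum $K$-Ring}

Let $X$ be a smooth complete intersection with $\delta\ge1$, and let $K(X)$
be its topological $K$-group of degree zero with rational coefficients.
Choose a basis $\{\phi_j\}$ and write $t=\sum t^j\phi_j$. Following
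\cite{Givental,Lee}, define an endomorphism $G(t)$ of
$K(X)\otimes\Q[\![Q,t]\!]$ by
\[
\chi\bigl(G(t)\gamma_1\cdot\gamma_2\bigr)=\chi(\gamma_1\gamma_2)
+\sum_{(k,e)\ne(0,0)}\frac{Q^e}{k!}\,
\langle\gamma_1,\gamma_2,t,\dots,t\rangle_{0,k+2,e}.
\]
This is the quantum pairing. Big quantum multiplication is given by
\begin{equation}
\label{eq:product}
(\phi_j\bullet)=G(t)^{-1}\,\frac{\partial G(t)}{\partial t^j}.
\end{equation}

\begin{theorem}
\label{thm:finite}
The homogeneous part of degree $k$ in $t$ of $(\phi_j\bullet)$ is a
polynomial in $Q$ of degree at most $\kappa(k+1)$.
\end{theorem}

We first invert $G(0)$. Let $\Gamma$ be the endomorphism of $K(X)$ whose
kernel is the class of $\cO_{R_1}$ on $X\times X$, and put
$\Pi(\gamma)=\chi(\gamma)\cdot1$.

\begin{lemma}
\label{lem:metric}
We have $\Gamma^2=\Gamma\Pi=\Pi$ and $G(0)=(1-Q\Gamma)^{-1}$.
\end{lemma}

\begin{proof}
The kernel of $\Pi$ is $\cO_{X\times X}$, so the first two identities
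follow from Lemma \ref{lem:chains}. By Proposition \ref{prop:contraction},
two-point invariants may be computed on $R_e$. Lemma \ref{lem:chains} then
gives
\[
G(0)=1+Q\Gamma+\sum_{e\ge2}Q^e\,\Pi=\sum_{e\ge0}Q^e\Gamma^e. \qedhere
\]
\end{proof}

\begin{remark}
For a cominuscule variety, the analogous formula expresses the fact that
curve neighborhoods are iterated line neighborhoods \cite{BCMP1}.
\end{remark}

\begin{proof}[{\bf Proof of Theorem \ref{thm:finite}}]
Let $G_k$ be the part of $G(t)$ of degree $k\ge1$ in $t$. Corollary
\ref{cor:invariants}, with $g=0$ and $n=k+2$, gives
\[
G_k=B_k+\frac{Q^{\kappa k}}{1-Q}\,\frac{\chi(t)^k}{k!}\,\Pi,
\]
where $B_k$ is a polynomial in $Q$ of degree less than $\kappa k$. Since
$(1-Q\Gamma)\Pi=(1-Q)\Pi$, the product $(1-Q\Gamma)G_k$ is a polynomial of
degree at most $\kappa k$.

Put $\widehat G=(1-Q\Gamma)G$. By Lemma \ref{lem:metric} its constant term
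in $t$ is the identity. Hence the parts of degree $k$ of both $\widehat G$
and $\widehat G^{-1}$ have degree at most $\kappa k$ in $Q$. The factor
$1-Q\Gamma$ does not depend on $t$, so \eqref{eq:product} equals
$\widehat G^{-1}\,\partial\widehat G/\partial t^j$. The bound follows.
\end{proof}

\section{Examples}

\subsection{Cubic hypersurfaces}
Let $X\subset\Proj^N$ be a smooth cubic with $N\ge9$, so that $\delta=N-8$
and $r=N-2$. The space $\Mbar_{0,3}$ contains no nodal curve, so
Proposition \ref{prop:smooth} applies directly. For $g=0$ and $n=e=3$ we
get $\iota=N-8>0$. Hence
\[
\langle\gamma_1,\gamma_2,\gamma_3\rangle_{0,3,e}
=\chi(\gamma_1)\chi(\gamma_2)\chi(\gamma_3)\qquad\text{for all }e\ge3 .
\]
The proof of Theorem \ref{thm:finite} then shows that the small quantum
product has degree at most three in $Q$.

\subsection{Genus one}
We have $\Mbar_{1,1}=\Proj(4,6)$ and $\E=\cO(1)$, so
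$\chi(\lambda_{-1}\E^\vee)=1$. Therefore
$\langle\gamma\rangle_{1,1,e}=\chi(\gamma)$ for every smooth complete
intersection with $\delta\ge1$ and every $e\ge\kappa+1$.

\subsection{The boundary case}
Suppose that $\delta=0$. Then $r=\sum d_i(d_i-1)$, so $r\ge4$ unless $X$ is
a quadric surface.

\begin{proposition}
\label{prop:sharp}
Suppose that $\sum d_i^2=N+1$ and $r\ge4$. Then the direct image formula of
Theorem \ref{thm:intro_main} fails for $(g,n)=(0,4)$ and all sufficiently
large $e$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:contraction} still applies. Take a smooth
four-pointed rational curve $C$, any $p$, and $e\ge4$. As in the proof of
Proposition \ref{prop:smooth}, the fibre of $\cM_{0,4}(X,e)$ over $(C,p)$
has the cohomology of a zero locus $Z$ of forms of positive degree in a
projective space.

The virtual dimension of $Z$ is $k=re-3(N-c)$. It is positive for large
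$e$, and then $Z$ is nonempty. Formula \eqref{eq:index} gives $\iota=4-r$,
so the dualizing complex of $Z$ is $\cO(r-4)[k]$. By Serre duality,
$H^k(Z,\cO)$ is dual to $H^0(Z,\cO(r-4))$. The latter is nonzero, since it
contains the image of a form that does not vanish at some point of $Z$. So
the fibre has cohomology in positive degree.
\end{proof}

\end{document}
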